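\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\mathbb{E}}
\newcommand{\si}{\sigma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of universality for Gibbs measures in mixed $p$-spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Auffinger and Chen proved that the joint law of finitely many replicas in the mixed $p$-spin model is asymptotically unchanged when Gaussian disorder is replaced by disorder with enough matching moments. Universality of ultrametricity and of chaos follows. We derive their theorem from one inequality: as a function of a single complex coupling $z$, the Gibbs average of an $n$-replica observable bounded by $1$ is bounded by $2$ in the strip $|\operatorname{Im}z|\leq n^{-1/2}$. The proof uses no interpolation, integration by parts or formula for the derivatives of a Gibbs average. It covers single and coupled systems at once and gives smaller constants.
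\end{abstract}

\section{Introduction}

A property of a disordered system is called universal if it survives a change in the law of the disorder. The question is central for mean field spin glasses, because much of their rigorous theory was built for Gaussian couplings. This is the case for the Ghirlanda--Guerra identities in generic models \cite{Pan10}, which imply ultrametricity by Panchenko's theorem \cite{Pan13}. It is also the case for chaos in disorder and in temperature \cite{Chat09,Chen13,Chen14,CP}.

Universality was first established for the free energy, under successively weaker assumptions, by Talagrand \cite{Tal}, Guerra and Toninelli \cite{GT}, Carmona and Hu \cite{CH} and Chatterjee \cite{Chat05}. Auffinger and Chen \cite{AC} then proved it for the Gibbs measure. Their main theorem compares the disorder averages of an arbitrary bounded function of $n$ replicas. It applies when four moments of the disorder are Gaussian. If there are no $2$-spin or $3$-spin interactions, two matching moments and a finite third moment suffice. Their proof interpolates between the two Hamiltonians, establishes an approximate integration by parts formula, and bounds the errors by an inductive expansion of the derivatives of a Gibbs average in additional replicas. A second interpolation handles the coupled systems needed for chaos.

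Later work has streamlined these steps. Y.-T. Chen \cite{YTChen} used a more economical differentiation identity, with one new replica for each derivative, and proved among other things that the Ghirlanda--Guerra identities need only two matching moments. Pei \cite{Pei} combined that identity with Taylor expansion in one coupling at a time, to treat the critical Sherrington--Kirkpatrick model with bounded symmetric couplings. Cheng, Liu, Shao and Xu \cite{CLSX} used one-by-one replacement for the fluctuations of the free energy. Of these arguments, Pei's is the closest to ours. Like \cite{AC} and \cite{YTChen}, it starts from an explicit formula for the higher derivatives of a Gibbs average.

The purpose of this paper is to show that the theorem of \cite{AC} needs no such formula. Give one coupling a small imaginary part. All Boltzmann weights then lie in a narrow sector around the positive axis, so their sum has almost no cancellation and every Gibbs average stays bounded. Cauchy's estimate now controls the derivatives of all orders, whatever the rest of the Hamiltonian may be, and the couplings can be replaced one by one. The whole argument consists of Lemma \ref{lem} and the paragraph after its proof. For the derivative of order $j$, it gives a constant of order $n^{j/2}$, where the replica formulas give $n^j$.

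The ingredients are classical. The replacement scheme is Lindeberg's \cite{Lin}. We use it as Chatterjee \cite{Chat05} did for the free energy, and we also take from \cite{Chat05} the device of bounding a Taylor remainder at two consecutive orders. Sector bounds are a standard way to exclude zeros of partition functions; see Barvinok \cite{Bar}. Passing from analyticity to derivative bounds is equally familiar in statistical mechanics; see for instance \cite{DS}. Our contribution is to observe that these tools give the full theorem. They do not detect the cancellations between different couplings that lead to the finer results of \cite{YTChen,Pei}.

Section \ref{sec:general} proves the comparison for a general spin system. Section \ref{sec:pspin} specializes it to the mixed $p$-spin model and deduces universality of ultrametricity and chaos. The Appendix checks that our bounds imply those in Section 4 of \cite{AC}, apart from one inequality that must be corrected by an additional term. Theorem numbers in \cite{AC} refer to the arXiv version. We do not revisit the separate self-averaging results in its Sections 2 and 3.

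\section{Universality of the Gibbs measure}\label{sec:general}

Let $\Sigma$ be a finite set carrying a nonzero finite measure $\mu$, which may be random. Let $E$ be countable. For $e\in E$, fix a function $f_e:\Sigma\to[-1,1]$ and a number $\gamma_e\geq0$, with $\sum_e\gamma_e^2<\infty$. Fix an integer $k\geq2$. The disorder $(y_e)_{e\in E}$ is a family of independent random variables, independent of $\mu$, each having the same first $k$ moments as a standard Gaussian variable. Set
\[
H_y(\si)=\sum_{e\in E}\gamma_ey_ef_e(\si),\qquad
G_y(\si)=\frac{\mu(\si)\exp H_y(\si)}{\sum_{\rho\in\Sigma}\mu(\rho)\exp H_y(\rho)}.
\]
The series converges in $L^2$, and almost surely along any fixed enumeration of $E$. We write $\la\cdot\ra_y$ for the average over independent samples $\si^1,\si^2,\ldots$ from $G_y$. The subscript $g$ refers to the same objects with i.i.d.\ standard Gaussian disorder $(g_e)$, taken independent of everything else. Finally, let
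\[
\psi(x)=\min(|x|^k,|x|^{k+1}).
\]

\begin{theorem}\label{thm:main}
For every $n\geq1$ and every $L:\Sigma^n\to[-1,1]$,
\begin{equation}\label{eq:main}
|\e\la L\ra_y-\e\la L\ra_g|\leq4\sum_{e\in E}\bigl(\e\psi(\sqrt n\,\gamma_ey_e)+\e\psi(\sqrt n\,\gamma_eg_e)\bigr).
\end{equation}
\end{theorem}

\begin{lemma}\label{lem}
Let $\nu$ be a nonzero finite measure on $\Sigma$, $f:\Sigma\to[-1,1]$ and $L:\Sigma^n\to[-1,1]$. Put $w_z(\si)=\nu(\si)\exp(zf(\si))$ and
\[
F(z)=\frac{\sum_{\si^1,\ldots,\si^n}L(\si^1,\ldots,\si^n)\,w_z(\si^1)\cdots w_z(\si^n)}{\bigl(\sum_\si w_z(\si)\bigr)^n}.
\]
If $P$ is the Taylor polynomial of $F$ of degree $k$ at $0$, then
\[
|F(x)-P(x)|\leq4\psi(\sqrt n\,x)\qquad\text{for all }x\in\mathbb R.
\]
\end{lemma}

\begin{proof}
Let $z$ be complex with $|\operatorname{Im}z|\leq n^{-1/2}$. Since $\cos u\geq1-u^2/2$,
\[
\operatorname{Re}w_z(\si)=|w_z(\si)|\cos\bigl(f(\si)\operatorname{Im}z\bigr)\geq\Bigl(1-\frac1{2n}\Bigr)|w_z(\si)|.
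\]
So the denominator of $F$ has no zero in this closed strip, $F$ is holomorphic there, and by Bernoulli's inequality
\[
|F(z)|\leq\biggl(\frac{\sum_\si|w_z(\si)|}{|\sum_\si w_z(\si)|}\biggr)^n\leq\Bigl(1-\frac1{2n}\Bigr)^{-n}\leq2.
\]
Cauchy's estimate on a disc of radius $n^{-1/2}$ gives $|F^{(j)}(\xi)|/j!\leq2n^{j/2}$ for all real $\xi$ and all $j$. By Taylor's theorem, there are real $\xi,\xi'$ such that
\[
F(x)-P(x)=\frac{F^{(k+1)}(\xi)}{(k+1)!}\,x^{k+1}=\frac{F^{(k)}(\xi')-F^{(k)}(0)}{k!}\,x^k.
\]
These two expressions are bounded in absolute value by $2|\sqrt n\,x|^{k+1}$ and $4|\sqrt n\,x|^k$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $E=\{1,2,\ldots\}$, adding zero terms if $E$ is finite. Let $\la\cdot\ra_m$ be the Gibbs average for
\[
H_m=\sum_{e\leq m}\gamma_eg_ef_e+\sum_{e>m}\gamma_ey_ef_e.
\]
Fix $m\geq1$ and condition on $\mu$ and on all $y_e,g_e$ with $e\neq m$. This determines the measure $\nu=\mu\exp(H_m-\gamma_mg_mf_m)$, and hence the functions $F$ and $P$ of Lemma \ref{lem} with $f=f_m$. We have $\la L\ra_{m-1}=F(\gamma_my_m)$ and $\la L\ra_m=F(\gamma_mg_m)$. As $P$ has degree at most $k$, the conditional means of $P(\gamma_my_m)$ and $P(\gamma_mg_m)$ are equal. The lemma therefore gives
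\[
|\e\la L\ra_{m-1}-\e\la L\ra_m|\leq4\e\psi(\sqrt n\,\gamma_my_m)+4\e\psi(\sqrt n\,\gamma_mg_m).
\]
Now sum over $m$. We have $H_0=H_y$, and $H_m\to H_g$ almost surely on the finite set $\Sigma$, so $\e\la L\ra_m\to\e\la L\ra_g$ by bounded convergence.
\end{proof}

To obtain the form stated in \cite[Theorem 3]{AC}, we only have to bound $\psi$.

\begin{corollary}\label{cor}
For any numbers $K_e\geq1$,
\begin{equation}\label{eq:trunc}
\begin{split}
|\e\la L\ra_y-\e\la L\ra_g|&\leq4n^{k/2}\sum_{e\in E}\gamma_e^k\,\e[|y_e|^k;|y_e|\geq K_e]\\
&\quad+4(k+1)n^{(k+1)/2}\sum_{e\in E}\gamma_e^{k+1}K_e\,\e|y_e|^k.
\end{split}
\end{equation}
If $B_{k+1}:=\sup_e\e|y_e|^{k+1}$ is finite, then
\begin{equation}\label{eq:moment}
|\e\la L\ra_y-\e\la L\ra_g|\leq4(k+1)n^{(k+1)/2}B_{k+1}\sum_{e\in E}\gamma_e^{k+1}.
\end{equation}
\end{corollary}

\begin{proof}
By Jensen's inequality, a variable $X$ with $\e X^2=1$ satisfies $\e|X|^{j-1}\leq\e|X|^j$ for $j\geq2$. One of $k-1$ and $k$ is even, and for that exponent the absolute moments of $g_e$ and $y_e$ agree. Hence $\e|g_e|^{k-1}\leq\e|y_e|^k$. With $c=\sqrt n\,\gamma_e$, it follows that
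\[
\e\psi(cg_e)\leq c^{k+1}\e|g_e|^{k+1}=kc^{k+1}\e|g_e|^{k-1}\leq kc^{k+1}\e|y_e|^k.
\]
For \eqref{eq:trunc}, insert this in \eqref{eq:main} together with
\[
\e\psi(cy_e)\leq c^k\e[|y_e|^k;|y_e|\geq K_e]+c^{k+1}K_e\e|y_e|^k.
\]
For \eqref{eq:moment}, use instead $\e\psi(cy_e)\leq c^{k+1}B_{k+1}$ and $\e|y_e|^k\leq B_{k+1}$.
\end{proof}

\section{Universality in the mixed $p$-spin model}\label{sec:pspin}

\subsection{Ultrametricity}

Let $h\in\mathbb R$ and let $(\beta_p)_{p\geq2}$ be nonnegative with $\sum_p\beta_p^2<\infty$. The mixed $p$-spin Hamiltonian on $\Sigma=\{-1,1\}^N$ is
\[
\sum_{p\geq2}\frac{\beta_p}{N^{(p-1)/2}}\sum_{1\leq i_1,\ldots,i_p\leq N}y_{i_1,\ldots,i_p}\si_{i_1}\cdots\si_{i_p}+h\sum_{i=1}^N\si_i,
\]
where the couplings are independent copies of a random variable $y$. It fits Section \ref{sec:general} with $E=\bigcup_{p\geq2}\{1,\ldots,N\}^p$, $\mu(\si)=\exp(h\sum_i\si_i)$ and
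\[
f_e(\si)=\si_{i_1}\cdots\si_{i_p},\qquad\gamma_e=\beta_pN^{-(p-1)/2}\qquad\text{for }e=(i_1,\ldots,i_p).
\]
The next statement is the main theorem of Auffinger and Chen \cite[Theorem 4]{AC}, with smaller constants.

\begin{theorem}\label{thm:pspin}
Let $L:\Sigma^n\to[-1,1]$.
\begin{enumerate}
\item If $\beta_2=\beta_3=0$, $\e y=0$, $\e y^2=1$ and $\e|y|^3<\infty$, then
\[
|\e\la L\ra_y-\e\la L\ra_g|\leq\frac{12n^{3/2}\e|y|^3}{N^{1/2}}\sum_{p\geq4}\beta_p^3.
\]
\item If $y$ has the same first four moments as a standard Gaussian variable, then
\[
|\e\la L\ra_y-\e\la L\ra_g|\leq4n^2\,\e[y^4;|y|\geq N^{1/4}]\sum_{p\geq2}\beta_p^4+\frac{60n^{5/2}}{N^{1/4}}\sum_{p\geq2}\beta_p^5.
\]
\end{enumerate}
In both cases, for fixed $n$, the difference tends to zero uniformly in $L$ as $N\to\infty$.
\end{theorem}

\begin{proof}
For $s\geq2$,
\begin{equation}\label{eq:sum}
\sum_{e\in E}\gamma_e^s=\sum_{p\geq2}\beta_p^s\,N^{p-s(p-1)/2}.
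\end{equation}
If $s=3$ and $p\geq4$, the exponent of $N$ is at most $-1/2$. So the first statement is \eqref{eq:moment} with $k=2$. For all $p\geq2$, the exponent is at most $0$ if $s=4$ and at most $-1/2$ if $s=5$. So the second statement is \eqref{eq:trunc} with $k=4$, $K_e=N^{1/4}$ and $\e y^4=3$.
\end{proof}

Write $R_{\ell,\ell'}=N^{-1}\sum_i\si_i^\ell\si_i^{\ell'}$ for the overlap of two replicas and $I$ for an indicator function.

\begin{theorem}\label{thm:ultra}
Under either hypothesis of Theorem \ref{thm:pspin}, the ultrametricity property
\[
\lim_{N\to\infty}\e\bigl\la I\bigl(R_{1,2}+\varepsilon\leq\min(R_{1,3},R_{2,3})\bigr)\bigr\ra=0\qquad\text{for all }\varepsilon>0
\]
holds for the disorder $y$ if and only if it holds for Gaussian disorder. The same is true of each Ghirlanda--Guerra identity
\[
\lim_{N\to\infty}\Bigl|n\e\la LR_{1,n+1}^p\ra-\e\la L\ra\,\e\la R_{1,2}^p\ra-\sum_{\ell=2}^n\e\la LR_{1,\ell}^p\ra\Bigr|=0,
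\]
where $L:\Sigma^n\to[-1,1]$ may depend on $N$.
\end{theorem}

\begin{proof}
Each bracket contains a function of a fixed number of replicas with values in $[-1,1]$, so Theorem \ref{thm:pspin} applies to it.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} also gives convergence under weaker hypotheses. Suppose that $\beta_p=0$ for $p<p_0$, where $p_0\geq2$, and put $s=2p_0/(p_0-1)$ and $k=\lfloor s\rfloor$. It suffices that $\e|y|^s<\infty$ and that the first $k$ moments of $y$ be Gaussian. Indeed, $\psi(x)=|x|^s\theta(x)$, where $0\leq\theta\leq1$ and $\theta$ is continuous with $\theta(0)=0$. The exponents in \eqref{eq:sum} are nonpositive for $p\geq p_0$. Thus the right side of \eqref{eq:main} is at most
\[
4n^{s/2}\sum_{p\geq p_0}\beta_p^s\,\e\Bigl[|y|^s\theta\bigl(\sqrt n\,\beta_pN^{-(p-1)/2}y\bigr)\Bigr]
\]
plus the same expression for a Gaussian variable. Both tend to zero by dominated convergence. For example, three matching moments suffice when $\beta_2=0$. When $\beta_2=\beta_3=0$, the condition $\e|y|^3<\infty$ can be relaxed to $\e|y|^{8/3}<\infty$.
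\end{remark}

\subsection{Chaos phenomena}

Chaos concerns two systems with correlated disorder. In the setting of Section \ref{sec:general}, let $t_e\in[0,1]$ and let $(\gamma_{1,e})$ and $(\gamma_{2,e})$ be nonnegative and square summable. Consider
\[
H_{j,y}(\si)=\sum_{e\in E}\gamma_{j,e}\bigl(\sqrt{t_e}\,y_{0,e}+\sqrt{1-t_e}\,y_{j,e}\bigr)f_e(\si),\qquad j=1,2,
\]
with reference measures $\mu_1,\mu_2$ and Gibbs measures $G_{1,y},G_{2,y}$. The variables $y_{j,e}$, for $j=0,1,2$ and $e\in E$, are independent of each other and of $(\mu_1,\mu_2)$, and their first $k$ moments are Gaussian. Brackets now denote the average over independent samples $(\rho^\ell,\tau^\ell)$ from $G_{1,y}\times G_{2,y}$. Put
\[
c_{0,e}=\sqrt{t_e}\,(\gamma_{1,e}+\gamma_{2,e}),\qquad c_{j,e}=\sqrt{1-t_e}\,\gamma_{j,e}\quad(j=1,2).
\]
For $s\geq2$ we have $t_e^{s/2}+(1-t_e)^{s/2}\leq1$ and $\gamma_{1,e}^s+\gamma_{2,e}^s\leq(\gamma_{1,e}+\gamma_{2,e})^s$, so
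\begin{equation}\label{eq:c}
c_{0,e}^s+c_{1,e}^s+c_{2,e}^s\leq(\gamma_{1,e}+\gamma_{2,e})^s.
\end{equation}

\begin{theorem}\label{thm:coupled}
For every $L:(\Sigma\times\Sigma)^n\to[-1,1]$, the bounds \eqref{eq:main}, \eqref{eq:trunc} and \eqref{eq:moment} hold for the coupled system, with the family $(\gamma_e,y_e)_{e\in E}$ replaced by $(c_{j,e},y_{j,e})_{(j,e)\in\{0,1,2\}\times E}$.
\end{theorem}

\begin{proof}
The product $G_{1,y}\times G_{2,y}$ is the Gibbs measure on $\Sigma\times\Sigma$ with reference measure $\mu_1\times\mu_2$ and Hamiltonian
\[
H_{1,y}(\rho)+H_{2,y}(\tau)=\sum_{j,e}c_{j,e}\,y_{j,e}\,f_{j,e}(\rho,\tau),
\]
where
\[
f_{0,e}=\frac{\gamma_{1,e}f_e(\rho)+\gamma_{2,e}f_e(\tau)}{\gamma_{1,e}+\gamma_{2,e}},\qquad f_{1,e}=f_e(\rho),\qquad f_{2,e}=f_e(\tau),
\]
and $0/0=0$. These functions take values in $[-1,1]$, so this is a system of the kind treated in Section \ref{sec:general}.
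\end{proof}

Now take two mixed $p$-spin models with external fields $h_1,h_2$. For $e\in\{1,\ldots,N\}^p$, let $\gamma_{j,e}=\beta_{j,p}N^{-(p-1)/2}$ and $t_e=t_p$, and let all $y_{j,e}$ have the law of $y$. The overlap between the systems in the $\ell$-th sample is $Q_\ell=N^{-1}\sum_i\rho_i^\ell\tau_i^\ell$.

\begin{theorem}\label{thm:chaos}
Theorem \ref{thm:pspin} holds for the coupled models, with $\beta_p=\beta_{1,p}+\beta_{2,p}$ and $L:(\Sigma\times\Sigma)^n\to[-1,1]$. Under either of its hypotheses, and for any $q\in[-1,1]$, each of the properties
\begin{align}
\lim_{N\to\infty}\e\bigl\la I(|Q_1-q|\geq\varepsilon)\bigr\ra&=0\qquad\text{for all }\varepsilon>0,\label{eq:chaos}\\
\lim_{N\to\infty}\e\bigl\la I(|Q_1-\la Q_1\ra|\geq\varepsilon)\bigr\ra&=0\qquad\text{for all }\varepsilon>0\label{eq:quenched}
\end{align}
holds for the disorder $y$ if and only if it holds for Gaussian disorder.
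\end{theorem}

\begin{proof}
By \eqref{eq:c}, the sum $\sum_{j,e}c_{j,e}^s$ is at most the right side of \eqref{eq:sum}. The proof of Theorem \ref{thm:pspin} therefore applies, with Theorem \ref{thm:coupled} in place of Corollary \ref{cor}. For \eqref{eq:chaos}, take $L$ to be the indicator. Since $|Q_1|\leq1$, property \eqref{eq:quenched} is equivalent to
\[
2\e\bigl\la(Q_1-\la Q_1\ra)^2\bigr\ra=\e\bigl\la(Q_1-Q_2)^2\bigr\ra\longrightarrow0,
\]
and we take $L=(Q_1-Q_2)^2/4$.
\end{proof}

Thus every Gaussian result on disorder or temperature chaos of the form \eqref{eq:chaos} or \eqref{eq:quenched} transfers to the disorder $y$. This is the step by which \cite[Theorem 8]{AC} is deduced from its Gaussian case.

\begin{center}
{\bf\large Appendix}
\end{center}

We compare our bounds with those of \cite{AC}, which are written in terms of $C_{j,n}=2^{j(j+1)/2}n^j$. Nothing here is needed for the proofs above.

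\medskip\noindent\emph{One system.}
Theorem 3 of \cite{AC} consists of \eqref{eq:trunc} and \eqref{eq:moment} with other constants. Since $j!\leq2^{j(j+1)/2}$, we have $C_{j,2n}\geq j!\,(2n)^j$. For $k\geq2$, those constants therefore satisfy
\begin{align*}
\frac{4nC_{k-1,2n}}{(k-2)!}&\geq4n(2n)^{k-1}\geq4n^{k/2},\\
\frac{(k+1)nC_{k,2n}}{k!}&\geq(k+1)n(2n)^k\geq4(k+1)n^{(k+1)/2},
\end{align*}
so Corollary \ref{cor} implies that theorem. Theorem 4 of \cite{AC} has $48n^3$, $1024n^4$ and $10240n^5$ where our Theorem \ref{thm:pspin} has $12n^{3/2}$, $4n^2$ and $60n^{5/2}$. Theorem 5 of \cite{AC} is the first part of our Theorem \ref{thm:ultra}.

\medskip\noindent\emph{Two systems.}
In Theorems 6 and 7 of \cite{AC}, the constants above are doubled, and $\gamma_e$ and $\beta_p$ become $\gamma_{1,e}+\gamma_{2,e}$ and $\beta_{1,p}+\beta_{2,p}$. Hence their Theorem 7 follows from our Theorem \ref{thm:chaos}. The bound involving $B_{k+1}$ in their Theorem 6 follows from our Theorem \ref{thm:coupled} and \eqref{eq:c}.

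The truncated bound in their Theorem 6 sums over $j=1,2$ only, with no term for the shared disorder $y_{0,e}$. If $y_{0,e}$ has the law of $y_{1,e}$, as in their application, this bound also follows from Theorem \ref{thm:coupled} and \eqref{eq:c}, by choosing $K_{0,e}=K_{1,e}$.

For general $y_{0,e}$, the term $j=0$ in Theorem \ref{thm:coupled} cannot be omitted. Take $k=2$, $n=1$, $\Sigma=\{-1,1\}$ with uniform reference measures, and a single index $e$ with $f_e(\si)=\si$, $t_e=1$ and $\gamma_{1,e}=\gamma_{2,e}=\gamma<1$. For $L=\rho\tau$ we have $\la L\ra_y=\tanh^2(\gamma y_{0,e})$. Let $y_{0,e}=\pm1/\gamma$ with probability $\gamma^2/2$ each, and $y_{0,e}=0$ otherwise. Then, as $\gamma\to0$,
\[
\e\la L\ra_g-\e\la L\ra_y=(1-\tanh^21)\gamma^2+O(\gamma^4).
\]
With Gaussian $y_{1,e},y_{2,e}$ and $K_{1,e}=K_{2,e}=\gamma^{-1/2}$, a bound summed only over $j=1,2$ would be $O(\gamma^{5/2})$.

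\begin{thebibliography}{99}

\bibitem{AC}
A. Auffinger and W.-K. Chen. Universality of chaos and ultrametricity in mixed $p$-spin models. \emph{Comm. Pure Appl. Math.} \textbf{69} (2016), 2107--2130. arXiv:1410.8123v1.

\bibitem{Bar}
A. Barvinok. \emph{Combinatorics and Complexity of Partition Functions.} Springer, 2016.

\bibitem{CH}
P. Carmona and Y. Hu. Universality in Sherrington--Kirkpatrick's spin glass model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{42} (2006), 215--222.

\bibitem{Chat05}
S. Chatterjee. A simple invariance theorem. arXiv:math/0508213 (2005).

\bibitem{Chat09}
S. Chatterjee. Disorder chaos and multiple valleys in spin glasses. arXiv:0907.3381 (2009).

\bibitem{Chen13}
W.-K. Chen. Disorder chaos in the Sherrington--Kirkpatrick model with external field. \emph{Ann. Probab.} \textbf{41} (2013), 3345--3391.

\bibitem{Chen14}
W.-K. Chen. Chaos in the mixed even-spin models. \emph{Comm. Math. Phys.} \textbf{328} (2014), 867--901.

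\bibitem{CP}
W.-K. Chen and D. Panchenko. An approach to chaos in some mixed $p$-spin models. \emph{Probab. Theory Related Fields} \textbf{157} (2013), 389--404.

\bibitem{YTChen}
Y.-T. Chen. Universality of Ghirlanda--Guerra identities and spin distributions in mixed $p$-spin models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{55} (2019), 528--550.

\bibitem{CLSX}
Y. Cheng, S.-H. Liu, Q.-M. Shao and J.-Y. Xu. Critical-window fluctuations and disorder universality for the Sherrington--Kirkpatrick model. arXiv:2609.07446 (2026).

\bibitem{DS}
R. L. Dobrushin and S. B. Shlosman. Completely analytical interactions: constructive description. \emph{J. Stat. Phys.} \textbf{46} (1987), 983--1014.

\bibitem{GT}
F. Guerra and F. L. Toninelli. The thermodynamic limit in mean field spin glass models. \emph{Comm. Math. Phys.} \textbf{230} (2002), 71--79.

\bibitem{Lin}
J. W. Lindeberg. Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} \textbf{15} (1922), 211--225.

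\bibitem{Pan10}
D. Panchenko. The Ghirlanda--Guerra identities for mixed $p$-spin model. \emph{C. R. Math. Acad. Sci. Paris} \textbf{348} (2010), 189--192.

\bibitem{Pan13}
D. Panchenko. The Parisi ultrametricity conjecture. \emph{Ann. of Math.} \textbf{177} (2013), 383--393.

\bibitem{Pei}
Y. R. Pei. Disorder transfer for the critical SK overlap law. arXiv:2609.14273 (2026).

\bibitem{Tal}
M. Talagrand. Gaussian averages, Bernoulli averages, and Gibbs' measures. \emph{Random Structures Algorithms} \textbf{21} (2002), 197--204.

\end{thebibliography}

\end{document}
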